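\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{nntheorem}{Theorem}
\newtheorem{nndef}[nntheorem]{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\mc}{\mathcal}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\TB}{\mathtt B}
\newcommand{\TC}{\mathtt C}
\newcommand{\trop}{\mathtt{trop}}
\newcommand{\DR}{\mathrm{DR}}
\DeclareMathOperator{\Trop}{\mathtt{Trop}}
\DeclareMathOperator{\Aff}{Aff}
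\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sPP}{sPP}

\title{Tropicalization of powers of $\psi$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a family of nodal curves of genus $g$, we prove that the $k$-th power of a $\psi$ class depends on the section only through its tropicalization when $k\ge g$, and that this bound is optimal. For $k\ge 2g$ we identify this power with an explicit piecewise polynomial on the tropical base. Neither result assumes anything about the affine structure near the section.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about a question left open by the work of Cavalieri and Gross \cite{CG}:
\begin{quote}
\emph{What does tropical geometry see of a $\psi$ class when there are too few affine functions near the section?}
\end{quote}
Section \ref{sec:results} states our answers. Section \ref{sec:context} relates them to earlier work and describes the proofs.

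\subsection{Results}\label{sec:results}

Let $\mc C\to\mc B$ be a tropicalizable family of stable marked curves, with tropicalization $\overline\TC\to\overline\TB$, and let $\phi_i$ be the piecewise linear function dual to the $i$-th section. The main theorem of \cite{CG} states that $\Trop(\bL_i)\cong\bL_i^\trop$ and $\Trop(\psi_i)=\psi_i^\trop$, provided that
\begin{equation}\tag{H}\label{H}
\Aff_{\overline\TC}(\phi_i)\text{ is a tropical line bundle.}
\end{equation}
The affine structure near the section is used twice here: it has to satisfy \eqref{H}, and it defines $\psi_i^\trop$. The hypothesis cannot be weakened, since it holds whenever $\Trop(\bL_i)$ is a tropical line bundle (Proposition \ref{prop:H}). We show that both uses disappear for powers of $\psi_i$. The base and its boundary are never changed.

For a section $s$ of the smooth locus of a family of nodal curves, write $\psi_s=c_1(s^*\omega)$. Two such sections \textbf{have the same tropicalization} if they determine the same vertex in the dual graph of every geometric fiber. This condition does not involve affine structures.

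\begin{nntheorem}[Theorem \ref{thm:sections}, Proposition \ref{prop:sharp}]\label{main1}
Let $s,s'$ be two sections with the same tropicalization of a family of nodal curves of genus $g\ge1$. Then, in the Chow ring of the base,
\begin{equation}\label{eq:main1}
\psi_s^k=\psi_{s'}^k\qquad\text{for all }k\ge g\ .
\end{equation}
If $s$ and $s'$ are disjoint, then moreover $\psi_s^a\psi_{s'}^b=0$ for $a+b>g$. For every $g$ and every $1\le k<g$ there is a family on which \eqref{eq:main1} fails.
\end{nntheorem}

One may ask for more, namely that $\psi_i^k$ be given by a function on the tropical base. A strict piecewise polynomial $F$ on the cone complex $\Sigma_X$ of a toroidal variety $X$ has a Chow class $\Phi_X(F)$. The cone complex of a stratum closure $V(\sigma)$ is the stratum at infinity $\Sigma_X^\sigma/\sigma$ of $\overline\Sigma_X$.

\begin{nndef}\label{def:trop}
A class in $A^k(X)$ is \textbf{tropicalizable} if, for every $\sigma\in\Sigma_X$, its restriction to $V(\sigma)$ is the class of a strict piecewise polynomial on $\Sigma_X^\sigma/\sigma$.
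\end{nndef}

For the class $\psi_i$ this is \eqref{H}, up to torsion. In Definition \ref{def:Psi} we attach a number $\Psi^k(\Gamma)$ to a tropical curve $\Gamma$ with a distinguished leg, by a recursion over its bridges.

\begin{nntheorem}[Theorem \ref{thm:families}, Proposition \ref{prop:sharp}]\label{main2}
Let $\mc C\to\mc B$ be any family of stable marked curves of genus $g$ over a toroidal variety, smooth over the interior.
\begin{enumerate}
\item For $k\ge2g$ the class $\psi_i^k$ is tropicalizable. On each stratum of $\overline\TB$ it is given by the function $\Psi_i^k$ that evaluates $\Psi^k$ on the part of the tropical curve at finite distance from the $i$-th leg.
\item If $g\le3$, then $\psi_i^k$ is tropicalizable for all $k\ge g$.
\end{enumerate}
For every $g$ and every $1\le k<g$ there is a family on which $\psi_i^k$ is not tropicalizable.
\end{nntheorem}

When the tropical base carries an intersection product with piecewise linear functions, this becomes an identity of tropical cycles. The condition needed concerns $\TB$ alone, and it does not imply \eqref{H}.

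\begin{nntheorem}[Corollary \ref{cor:cycles}]\label{main3}
Assume in addition that $\mc B$ is smooth and complete and that $\TB$ has enough affine functions. If every nonzero $k_i$ is at least $2g$, then
\begin{equation}
\Trop\Big(\prod_i\psi_i^{k_i}\Big)=\prod_{k_i\ne0}\Psi_i^{k_i}\frown[\TB]\ .
\end{equation}
\end{nntheorem}

Theorem \ref{main1} is optimal in every genus, and the range in Theorem \ref{main2} is optimal for $g\le3$. For $g\ge4$ and $g\le k<2g$ we do not know whether $\psi_i^k$ is always tropicalizable.

\subsection{Context and commentary}\label{sec:context}

Tropical $\psi$ classes in arbitrary genus were defined by Cavalieri, Gross and Markwig \cite{CGM}, and \cite{CG} compares them with the algebraic ones. Tropical classes of higher degree were described by piecewise polynomials in the work of Francois \cite{Fra}. The model for Theorem \ref{main2} is the result of Molcho, Pandharipande and Schmitt \cite{MPS} that $\lambda_g$ is the class of a piecewise polynomial.

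On families of smooth curves $\psi^g$ vanishes, by work of Looijenga \cite{Loo} and Ionel \cite{Ion}. For nodal curves, Graber and Vakil \cite{GV} give a vanishing bound that grows with the number of rational components, whereas the bounds in Theorem \ref{main1} do not depend on the components. Boundary expressions for $\psi^g$ without $\kappa$ classes are constructed in \cite{CJWZ} and studied further in \cite{JW}. These may contain the $\psi$ class of the marked point and of individual branches of nodes, so they do not give either of our theorems.

The proof of Theorem \ref{main1} starts, as in \cite{Ion,BSZ}, by writing the fundamental class as the push-forward of a double ramification cycle with $g$ extra points. The usual formula \cite{BSSZ} for a $\psi$ class on such a cycle has many boundary terms. We use only the difference of the formulas for two markings. If these lie on the same component, then the only surviving terms record an extra point colliding with one of them. The resulting relations are expressed by a single derivation of a polynomial ring, in the spirit of Polishchuk's differential operators on the tautological ring of a Jacobian \cite{Pol}. A lemma on symmetric polynomials shows that this derivation has a large image.

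The geometric input for Theorem \ref{main2}(1) is the relation of Liu and Pandharipande \cite{LP} for $\psi^k$ with $k\ge2g$. It has no $\psi$ class at the marked point, so the new range of \eqref{eq:main1} is $g\le k<2g$. It does contain the $\psi$ classes of both branches of a node, and a piecewise polynomial only sees their sum. We observe that in each term one of the two exponents is at least twice the genus of its side, which allows an induction.

\subsection{Computations}
Section \ref{sec:example} treats a cover of $\Mbar_{2,1}$. There \eqref{H} fails, Theorem \ref{main3} applies, and $\Psi^4$ is a polynomial in the lengths of two bridges.

\subsection{Notations and Conventions}
The ground field is algebraically closed of characteristic $0$. Chow rings are operational, and Chow groups, weights and piecewise polynomials have rational coefficients. Nodal curves are proper and connected. For toroidal varieties and their tropicalizations we use the notation of \cite{CG}. In particular, $O(\sigma)$ is the stratum of a cone $\sigma$, its closure is $V(\sigma)$, and on a complete variety $\Trop(c)$ is the weight $\sigma\mapsto\int_{V(\sigma)}c$. A family of curves over a toroidal variety is assumed to be smooth over the interior. It need not be tropicalizable in the sense of \cite[Definition 3.18]{CG}.

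\section{Preliminaries}

\subsection{The hypothesis in degree one}

A strict piecewise linear function $\chi$ near a cone $\sigma$ is \emph{affine} if $\mc O(\chi)$ is trivial on $V(\sigma)$. A function is \emph{combinatorially principal} if on each cone $\sigma$ it agrees with a function that is affine at $\sigma$.

\begin{proposition}\label{prop:H}
For a tropicalizable family, the following are equivalent:
\begin{enumerate}
\item condition \eqref{H} holds;
\item $\Trop(\bL_i)$ is a tropical line bundle on $\overline\TB$;
\item for each $\sigma\in\TB$ there is a strict piecewise linear function $\chi_\sigma$ on $\TB^\sigma/\sigma$ with $\bL_i|_{V(\sigma)}\cong\mc O(\chi_\sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are \cite[Theorem 5.5, Proposition 4.4]{CG}. Assume (3). By \cite[Corollary 4.7 and the proof of Proposition 5.2]{CG}, it suffices to show that $\phi_i$ is combinatorially principal. It vanishes on the cones that do not contain the ray $\rho_i$ of the section $s_i$. Any other cone has the form $\sigma\times\rho_i$, with stratum closure $s_i(V(\sigma))$. Since $s_i^*\mc O(\phi_i)=\bL_i^\vee$, the sum of $\phi_i$ and the pull-back of $\chi_\sigma$ is affine at this cone, and it agrees with $\phi_i$ there.
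\end{proof}

\subsection{Piecewise polynomials}

Let $\sPP(\Sigma_X)$ be the ring of functions on $\Sigma_X$ that are polynomial on every closed cone. There is a ring homomorphism
\[
\Phi_X\colon\sPP(\Sigma_X)\to A^*(X)
\]
extending $\phi\mapsto c_1(\mc O(\phi))$. It commutes with pull-back along morphisms that send the interior to the interior \cite{MPS,MR}. The same holds for the stack $\Mbar_{g,n}$, whose cone complex is $\mc M_{g,n}^\trop$ \cite{ACP}. We write $P_{g,n}\subseteq A^*(\Mbar_{g,n})$ for the image of $\Phi$.

Let $G$ be a stable graph, with gluing map $\xi_G\colon\Mbar_G\to\Mbar_{g,n}$, and let $f$ be a polynomial with one variable for each edge of $G$. For a tropical curve $\Gamma$ set
\[
[G,f](\Gamma)=\sum_{\Gamma\to G}f(\ell)\prod_{e\in E(G)}\ell_e\ .
\]
The sum runs over the edge contractions of $\Gamma$ together with an isomorphism to $G$, and $\ell_e$ is the length of the edge of $\Gamma$ corresponding to $e$. These functions span $\sPP(\mc M_{g,n}^\trop)$, and
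\begin{equation}\label{eq:dictionary}
\Phi([G,f])=\xi_{G*}f\big((-\psi_h-\psi_{h'})_{\{h,h'\}\in E(G)}\big)\ ,
\end{equation}
see \cite[Section 5]{MPS} and \cite[Section 6.2]{HMPPS}. Composing gluing maps shows that $\xi_{G*}$ sends $\bigotimes_vP_{g(v),n(v)}$ into $P_{g,n}$.

We need an explicit form of this for one edge. A \emph{bridge} of $\Gamma$ is a bounded edge $e$ whose removal disconnects $\Gamma$. Suppose that $\Gamma$ has a distinguished leg. Cutting $e$ into two legs gives stable tropical curves $\Gamma_e^-$ and $\Gamma_e^+$, of genera $g_e^-$ and $g_e^+$, where $\Gamma_e^-$ contains the distinguished leg. We call $(g_e^-,S)$ the \emph{type} of $e$, where $S$ is the set of legs of $\Gamma$ lying on $\Gamma_e^-$. For each type $(h,S)$ let
\[
\iota_{h,S}\colon\Mbar_{h,|S|+1}\times\Mbar_{g-h,n-|S|+1}\to\Mbar_{g,n}
\]
be the gluing map. Let $u$ and $v$ be the $\psi$ classes at the node on the first and second factor.

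\begin{lemma}\label{lem:glue}
Let $F^-$ and $F^+$ be strict piecewise polynomials for the two factors, and let $j\ge1$. Then
\[
\iota_{h,S*}\big((-u-v)^{j-1}\Phi(F^-)\Phi(F^+)\big)
=\Phi\Big(\Gamma\mapsto\sum_{e\text{ of type }(h,S)}\ell_e^j\,F^-(\Gamma_e^-)F^+(\Gamma_e^+)\Big)\ .
\]
\end{lemma}

\begin{proof}
We may assume $F^\pm=[G^\pm,f^\pm]$. Join $G^-$ and $G^+$ by an edge, with variable $z$, to form $G$. A contraction $\Gamma\to G$ is the same as a bridge $e$ of type $(h,S)$ with contractions $\Gamma_e^\pm\to G^\pm$. So the function on the right is $[G,z^{j-1}f^-f^+]$, and \eqref{eq:dictionary} applies.
\end{proof}

\subsection{Double ramification cycles}

For $a\in\Z^n$ with $\sum a_i=0$, let $\DR_g(a)\in A^g(\Mbar_{g,n})$ be the double ramification cycle \cite{JPPZ}. We use four known properties.

\begin{enumerate}
\item[(D1)] $\DR_g(a)$ is equivariant under permutations of the markings, and it is polynomial in $a$ \cite{Pix,Spe}.
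\item[(D2)] $\DR_g(a,0)$ is the pull-back of $\DR_g(a)$. On the divisor where the markings in $S$ lie on a rational tail, $\DR_g(a)$ restricts to the pull-back of $\DR_g\big(\sum_{i\in S}a_i,(a_i)_{i\notin S}\big)$ from the genus $g$ factor \cite{JPPZ}.
\item[(D3)] Forgetting the last $g$ markings pushes $\DR_g(a_1,a_2,b_1,\dots,b_g)$ forward to $g!\,b_1^2\cdots b_g^2\,[\Mbar_{g,2}]$ \cite[Section 3]{BSSZ}. This number is the degree of the map from $C^g$ to the Jacobian of a smooth curve $C$ given by $\sum b_jx_j$.
\item[(D4)] If the entries of $a$ are nonzero, then
\[
(a_1\psi_1-a_2\psi_2)\DR_g(a)=\sum\epsilon\,\frac{k_1\cdots k_p}{p!}\,\xi_*\big(\DR_{g_1}(a_I,-\epsilon k)\otimes\DR_{g_2}(a_J,\epsilon k)\big)\ .
\]
Here $\xi$ glues stable curves of genera $g_1$ and $g_2$, with marking sets $I\ni1$ and $J\ni2$, along $p\ge1$ nodes. The sum runs over all such gluings, signs $\epsilon$, and $k\in\Z_{>0}^p$ with $\sum_{i\in I}a_i=\epsilon\sum k_j$.
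\end{enumerate}
Property (D4) is the difference of two instances of \cite[Theorem 4]{BSSZ}. That theorem is proved by pulling back a linear equivalence from a Losev--Manin space, so it holds in the Chow ring; see also \cite[Section 3]{CSS}.

\section{Sections with the same tropicalization}

Fix $g\ge1$. Let $\mc W\subseteq\Mbar_{g,2}$ be the open substack of curves whose two markings lie on the same irreducible component. Theorem \ref{main1} will follow from the next statement.

\begin{theorem}\label{thm:W}
In $A^*(\mc W)$, every homogeneous polynomial in $\psi_1,\psi_2$ of degree greater than $g$ vanishes, and so does every antisymmetric one of degree $g$.
\end{theorem}

\subsection{A derivation}

Let $\pi\colon\Mbar_{g,2+r}\to\Mbar_{g,2}$ forget the last $r$ markings. For $b=(b_1,\dots,b_r)$ put $|b|=\sum b_j$, and for $a_1+a_2+|b|=0$ put
\[
U(a_1,a_2;b)=\pi_*\DR_g(a_1,a_2,b)\big|_{\mc W}\in A^{g-r}(\mc W)\ .
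\]
Write $b^{(j)}$ for $b$ with the $j$-th entry removed.

\begin{lemma}\label{lem:collide}
We have
\[
(a_1\psi_1-a_2\psi_2)\,U(a_1,a_2;b)=\sum_{j=1}^rb_j\Big(U(a_1+b_j,a_2;b^{(j)})-U(a_1,a_2+b_j;b^{(j)})\Big)\ .
\]
\end{lemma}

\begin{proof}
By (D1) we may assume that all entries are nonzero. We push (D4) forward along $\pi$. If both sides of a gluing stay stable when the last $r$ markings are forgotten, then its image lies in the complement of $\mc W$. Otherwise $p=1$ and one side has genus $0$. The image of the gluing is then a divisor $D_{i,S}$, on which a rational tail carries $i\in\{1,2\}$ and a nonempty set $S$ of forgotten markings. By (D2), over $\mc W$ the right side of (D4) is therefore
\[
\sum_S\Big(\big(a_1+\textstyle\sum_{j\in S}b_j\big)D_{1,S}-\big(a_2+\sum_{j\in S}b_j\big)D_{2,S}\Big)\cdot\DR_g(a_1,a_2,b)\ .
\]
Since $\psi_i=\pi^*\psi_i+\sum_SD_{i,S}$, over $\mc W$ we obtain
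\[
\pi^*(a_1\psi_1-a_2\psi_2)\cdot\DR_g(a_1,a_2,b)=\sum_S\sum_{j\in S}b_j\,(D_{1,S}-D_{2,S})\cdot\DR_g(a_1,a_2,b)\ .
\]
Apply $\pi_*$ and use (D2) again. The terms with $|S|\ge2$ vanish, because $\pi$ contracts the positive-dimensional moduli space of the tail. The terms with $|S|=1$ give the formula.
\end{proof}

Consider the polynomial ring $A=\Q[\alpha,\delta,y,q_1,q_2,\dots]$ and the series $Q(z)=\sum_{n\ge1}q_nz^n$. Let $\alpha$ act on $A^*(\mc W)$ as $\psi_1+\psi_2$, and let $\delta$ act as $(\psi_1-\psi_2)/2$. By (D1) and (D2), $U$ is a polynomial in $t=(a_2-a_1)/2$ and $b$, which is symmetric in $b$ and vanishes when some $b_j$ is $0$. Hence there is a unique $\Q[\alpha,\delta]$-linear map $E\colon A\to A^*(\mc W)$ such that, for all $r\ge0$,
\begin{equation}\label{eq:E}
E\big(e^{ty}Q(b_1)\cdots Q(b_r)\big)=U\Big(-t-\frac{|b|}2,\ t-\frac{|b|}2;\ b\Big)
\end{equation}
as power series in $t$ and $b$. By (D3), and because $U=0$ for $r>g$, we have
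\begin{equation}\label{eq:values}
E(q_2^g)=g!\ ,\qquad E(q_1^{2g})=0\ .
\end{equation}

\begin{lemma}\label{lem:derivation}
Let $\partial$ be the $\Q[\alpha,\delta]$-linear derivation of $A$ with
\[
\partial y=\alpha\ ,\qquad\partial Q(z)=z\,\delta\,Q(z)-z\big(e^{zy/2}-e^{-zy/2}\big)\ .
\]
Then $E\circ\partial=0$.
\end{lemma}

\begin{proof}
In the coordinates of \eqref{eq:E} we have $a_1\psi_1-a_2\psi_2=-(t\alpha+|b|\delta)$. Moving $b_j$ to the first marking replaces $t$ by $t-b_j/2$, and moving it to the second replaces $t$ by $t+b_j/2$. So Lemma \ref{lem:collide} says that $E$ kills $\partial\big(e^{ty}Q(b_1)\cdots Q(b_r)\big)$. The coefficients of these products span $A$ over $\Q[\alpha,\delta]$.
\end{proof}

\subsection{A lemma on symmetric polynomials}

Fix $m\ge1$, and let $p_d=z_1^d+\dots+z_m^d$. For a tuple $n$ of nonnegative integers put
\[
\nu(n)=\sum_i\min(n_i,2)\ .
\]
Let $\mc F_c$ be the space of symmetric polynomials in $z_1,\dots,z_m$ all of whose monomials $z^n$ satisfy $\nu(n)\le c$.

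\begin{lemma}\label{lem:symmetric}
Let $f$ be a homogeneous symmetric polynomial with $p_1f\in\mc F_c$. Assume that $c<m$, or that $c=m$ and $m+\deg f$ is odd. Then $f\in\mc F_{c-1}$.
\end{lemma}

\begin{proof}
A partition $\lambda$ with $\nu(\lambda)\le m$ has at most $m$ parts. The product $p_\lambda=\prod p_{\lambda_i}$ is then a positive multiple of the monomial symmetric polynomial of $\lambda$, plus a combination of those of partitions obtained by merging parts. Merging does not increase $\nu$. By triangularity, for $c'\le m$ the space $\mc F_{c'}$ is spanned by the $p_\lambda$ with $\nu(\lambda)\le c'$. We can thus write
\[
p_1f=p_1f'+h\ ,\qquad h=\sum_\lambda\gamma_\lambda p_\lambda\ ,
\]
where $f'\in\mc F_{c-1}$, and each $\lambda$ is a partition of $\deg f+1$ into at most $c/2$ parts, all at least $2$. It suffices to show that all $\gamma_\lambda$ vanish.

Suppose not, and let $r\ge1$ be the largest number of parts that occurs. Then $2r\le c\le m$. The polynomial $h$ vanishes on the hyperplane $p_1=0$, and hence so does
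\[
h'=\prod_{i=1}^r\Big(\frac{\partial}{\partial z_{2i-1}}-\frac{\partial}{\partial z_{2i}}\Big)h\ .
\]
A power sum is killed by any two of these $r$ operators. So only partitions with exactly $r$ parts contribute, and $h'$ is the integral over the box $\prod_i[z_{2i},z_{2i-1}]$ of
\[
H(w_1,\dots,w_r)=\sum_{\lambda\text{ with }r\text{ parts}}\gamma_\lambda\sum_{\rho\in S_r}\prod_{i=1}^r\lambda_i(\lambda_i-1)\,w_{\rho(i)}^{\lambda_i-2}\ .
\]
Different $\lambda$ contribute different monomials, so $H\ne0$.

If $2r<m$, then $z_1,\dots,z_{2r}$ are unconstrained on the hyperplane. So $H$ has integral zero over every box, a contradiction.

If $2r=m$, then $c=m$ and $\deg f$ is odd, so $H$ is homogeneous of even degree $\deg f+1-2r$. Its integral vanishes over every box with center on the hyperplane $\sum w_i=0$. Write $D_i=\partial/\partial w_i$. Expanding in the side lengths of the box shows that $D_1^{2\beta_1}\cdots D_r^{2\beta_r}H$ vanishes on this hyperplane for all $\beta$. The operators $D_i-D_j$ are tangent to the hyperplane. Therefore $(DH)(0)=0$ for every $D$ in the algebra generated by the $D_i^2$ and the $D_i-D_j$. This algebra contains
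\[
2D_iD_j=D_i^2+D_j^2-(D_i-D_j)^2\ ,
\]
and hence all operators of even degree. It follows that $H=0$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}

Define elements of $A$ by
\[
\eta=\delta q_1\ ,\qquad x_0=-\alpha\ ,\qquad x_1=\eta-y\ ,\qquad x_n=q_n\quad(n\ge2)\ .
\]
Together with $\delta$ they generate a polynomial subring $R$. The derivation $\partial$ kills $\delta$, $\eta$ and $x_0$, and
\begin{equation}\label{eq:partial}
\partial x_1=x_0\ ,\qquad\partial x_2=x_1\ ,\qquad\partial x_n=\delta x_{n-1}-c_n(\eta-x_1)^{n-1}\quad(n\ge3)\ ,
\end{equation}
where $c_n\in\Q$ is zero for odd $n$. We give $R$ three gradings:
\[
\begin{array}{c|ccccc}
&\delta&\eta&x_0&x_1&x_n\ (n\ge2)\\\hline
\text{weight}&0&1&0&1&n\\
\text{excess}&1&0&1&0&-1\\
\text{length}&0&1&1&1&1
\end{array}
\]
Write $\partial=\partial_0+\partial_1$ on $R$, where the derivation $\partial_0$ is obtained by setting $c_n=0$ in \eqref{eq:partial}. Both summands lower the weight by one and raise the excess by one. The derivation $\partial_0$ preserves the length, and $\partial_1$ raises it by positive even amounts.

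\begin{lemma}\label{lem:kill}
Let $M\in R$ be a monomial of weight $2g$ and excess $e$. If $e\ge1$, or if $e=0$ and $M$ has odd length, then $E(M)=0$.
\end{lemma}

\begin{proof}
Such a monomial has at most $g$ factors $x_n$ with $n\ge2$, and hence at most $g+e$ factors $x_0$. So for fixed $e$ the length is bounded, and we use descending induction on it.

Write $M=\eta^l\delta^jx_{n_1}\cdots x_{n_m}$. If $m=0$, then $l=2g$, and $E(M)=0$ by \eqref{eq:values}. Let $m\ge1$. Let $V(N,e')$ be the span of the monomials $\delta^{j'}x_{n'_1}\cdots x_{n'_m}$ of weight $N$ and excess $e'$. For $N=2g-l$ we claim that
\begin{equation}\label{eq:onto}
\partial_0\colon V(N+1,e-1)\to V(N,e)
\end{equation}
is surjective.

In a monomial of $V(N,e')$ the exponent of $\delta$ is $j'=\nu(n')-m+e'$. Setting $\delta=1$ thus identifies $V(N,e')$ with the span of the products $x_{n'_1}\cdots x_{n'_m}$ with $\sum n'_i=N$ and $\nu(n')\ge m-e'$. Every linear form on $V(N,e)$ comes from a symmetric polynomial $f(z_1,\dots,z_m)$ of degree $N$, which sends such a product to the coefficient of $z^{n'}$ in $f$. Since $\partial_0$ lowers one index at a time, its transpose is multiplication by $p_1$. So if $f$ kills the image of \eqref{eq:onto}, then $p_1f\in\mc F_{m-e}$.

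If $e=0$, then the length $m+l$ is odd, and so is $m+N$. In all cases Lemma \ref{lem:symmetric} gives $f\in\mc F_{m-e-1}$. This means that $f$ kills $V(N,e)$, which proves the claim.

Therefore $M=\partial_0M'$, with $M'$ homogeneous of weight $2g+1$, of excess $e-1$, and of the same length as $M$. By Lemma \ref{lem:derivation}, $E(M)=-E(\partial_1M')$. The monomials of $\partial_1M'$ have weight $2g$, excess $e$, and greater length of the same parity. By induction they are killed by $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
The monomial $x_0^i\delta^jx_2^g$ has weight $2g$, excess $i+j-g$ and length $i+g$. By \eqref{eq:values}, its image under $E$ is a nonzero multiple of $(\psi_1+\psi_2)^i(\psi_1-\psi_2)^j$. By Lemma \ref{lem:kill} this class vanishes if $i+j>g$, and also if $i+j=g$ and $j$ is odd.
\end{proof}

\subsection{Arbitrary families}

\begin{theorem}\label{thm:sections}
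Let $\mc C\to\mc B$ be a family of nodal curves of genus $g\ge1$ over a scheme of finite type. Let $s,s'$ be sections of its smooth locus with the same tropicalization. Then $\psi_s^k=\psi_{s'}^k$ for $k\ge g$. If $s$ and $s'$ are disjoint, then $\psi_s^a\psi_{s'}^b=0$ for $a+b>g$.
\end{theorem}

\begin{proof}
First let the sections be disjoint. As $g\ge1$, the stabilization of $(\mc C,s,s')$ never contracts the component carrying both points. So it defines a morphism $\mc B\to\mc W$ under which $\psi_1,\psi_2$ pull back to $\psi_s,\psi_{s'}$. Both claims follow from Theorem \ref{thm:W}.

In general the hypothesis is stable under base change. So it suffices to prove $(\psi_s^k-\psi_{s'}^k)\cap[\mc B]=0$ when $\mc B$ is a variety. Let $W\subseteq\mc C\times_{\mc B}\mc C$ be the open set of pairs of smooth points lying on the same component of a geometric fiber. It is smooth over $\mc B$. Let $\Delta\subseteq W$ be the diagonal, let $K_1,K_2$ be the two pull-backs of $c_1(\omega)$, and put
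\[
\beta=(K_1^k-K_2^k)\cap[W]\ .
\]
By the disjoint case, $\beta$ vanishes on $W\setminus\Delta$, so it is pushed forward from $\Delta$. The exchange of the two factors fixes $\Delta$ pointwise, and therefore it fixes $\beta$. It also sends $\beta$ to $-\beta$, so $\beta=0$. Now pull back along the regular embedding $(s,s')\colon\mc B\to W$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $1\le k<g$, and let $\mc B\to\mc M_{g,2}$ be a finite \'etale cover by a variety, with empty boundary. The two sections of the induced family have the same tropicalization, but $\psi_1^k\ne\psi_2^k$. Moreover, $\psi_1^k$ is not tropicalizable.
\end{proposition}

\begin{proof}
The class $\lambda_g\lambda_{g-1}$ vanishes on every boundary divisor of $\Mbar_{g,2}$ except the one with a rational tail, and there $\psi_1$ vanishes. So $\lambda_g\lambda_{g-1}\psi_1^{g-k}$ pairs to zero with every class supported on the boundary. Faber's formula, proved in \cite{LX}, and the string equation give
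\[
\int_{\Mbar_{g,2}}\lambda_g\lambda_{g-1}\psi_1^a\psi_2^b=\frac{(2g-1)!!}{(2a-1)!!\,(2b-1)!!}\,I_g\qquad(a+b=g)
\]
with $I_g\ne0$. Hence
\[
\int_{\Mbar_{g,2}}\lambda_g\lambda_{g-1}\psi_1^{g-k}(\psi_1^k-\psi_2^k)=I_g\Big(1-\prod_{j=1}^k\frac{2(g-k)+2j-1}{2j-1}\Big)\ne0\ .
\]
Thus $\psi_1^k\ne\psi_2^k$ on $\mc M_{g,2}$, and by symmetry both classes are nonzero. The same holds on $\mc B$, since pull-back along a finite \'etale cover is injective. Finally, all fibers are irreducible, and $\Sigma_{\mc B}$ is a point, so tropicalizable classes of positive degree vanish.
\end{proof}

\section{Tropicalization of powers of $\psi$ classes}

\subsection{The function $\Psi^k$}

\begin{definition}\label{def:Psi}
Let $\Gamma$ be a stable tropical curve of genus $g$ with $n$ legs, one of them distinguished, and let $k\ge2g$. If $g=0$, let $n_e$ be the number of legs of $\Gamma$ lying on $\Gamma_e^+$, and set
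\[
\Psi^k(\Gamma)=\Big(\sum_e\frac{n_e(n_e-1)}{(n-1)(n-2)}\,\ell_e\Big)^k\ ,
\]
with $\Psi^0=1$. If $g\ge1$, set
\begin{equation}\label{eq:recursion}
\Psi^k(\Gamma)=\sum_e\frac{g_e^+}{g}\Bigg(\sum_{j=1}^{2g_e^-}\binom{2g_e^-}{j}\ell_e^j\,\Psi^{k-j}(\Gamma_e^+)-(-1)^k\sum_{j=1}^{k-2g_e^-}\binom{k-2g_e^-}{j}\ell_e^j\,\Psi^{k-j}(\Gamma_e^-)\Bigg).
\end{equation}
In both formulas $e$ runs over the bridges of $\Gamma$. On $\Gamma_e^\pm$ the distinguished leg is the one coming from $e$.
\end{definition}

Every exponent $k-j$ in \eqref{eq:recursion} is at least twice the genus of the curve on which it is used. The recursion ends because $2g-2+n$ decreases.

\begin{lemma}\label{lem:LP}
For $g\ge1$, $n\ge1$ and $k\ge2g$, we have on $\Mbar_{g,n}$, with the first leg distinguished,
\begin{equation}\label{eq:LP}
\psi_1^k=\sum_{(h,S)}\frac{g-h}{g}\,\iota_{h,S*}\sum_{a+b=k-1}(-u)^av^b\ .
\end{equation}
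\end{lemma}

\begin{proof}
For $n=1$ this is \cite[Theorem 1]{LP}. We pull \eqref{eq:LP} back along the map forgetting a new marking $n+1$. Under a forgetful map $\psi^a$ pulls back to $\psi^a-s_*\psi^{a-1}$, where $s$ is the corresponding section and $\psi^{-1}=0$.

The term of type $(h,S)$ pulls back to the two terms with $n+1$ on either side, plus corrections on the locus where $n+1$ lies on a rational component between the two sides. For $a+b=k-2$ the monomial $u^av^b$ occurs there twice, coming from $(-u)^{a+1}v^b$ and from $(-u)^av^{b+1}$. The signs are opposite, so the corrections cancel.

The correction to $\psi_1^k$ supplies the term of type $(0,\{1,n+1\})$. All remaining new types have $h=g$, and so have coefficient $0$.
\end{proof}

\begin{proposition}\label{prop:universal}
For $k\ge2g$, the function $\Psi^k$ is a strict piecewise polynomial on $\mc M_{g,n}^\trop$, and $\Phi(\Psi^k)=\psi_1^k$.
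\end{proposition}

\begin{proof}
In genus $0$, the class $\psi_1$ is the sum of the boundary divisors separating $1$ from two other fixed markings. Averaging over the pairs gives $\psi_1=\Phi(\Psi^1)$.

For $g\ge1$ we use induction on $2g-2+n$. Fix a type $(h,S)$ and put $z=-u-v$. We split the inner sum in \eqref{eq:LP} at $a=2h$. For $a<2h$ we substitute $-u=v+z$, and for $a\ge2h$ we substitute $v=-(u+z)$. Summing the two geometric progressions gives the polynomial identity
\begin{align*}
\sum_{a+b=k-1}(-u)^av^b&=v^{k-2h}\,\frac{(v+z)^{2h}-v^{2h}}{z}-(-1)^ku^{2h}\,\frac{(u+z)^{k-2h}-u^{k-2h}}{z}\\
&=\sum_{j=1}^{2h}\binom{2h}{j}z^{j-1}v^{k-j}-(-1)^k\sum_{j=1}^{k-2h}\binom{k-2h}{j}z^{j-1}u^{k-j}\ .
\end{align*}
In the last line the exponent of $v$ is at least $2(g-h)$, and that of $u$ is at least $2h$. By induction, these powers are the classes of $\Psi^{k-j}$ on the respective factors. Lemma \ref{lem:glue} now turns \eqref{eq:LP} into \eqref{eq:recursion}.
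\end{proof}

\subsection{Low genus}

In genus at most $3$, known relations lower the bound to $g$. The case $g=k=3$ should be compared with the explicit formula of Kimura and Liu \cite{KL}.

\begin{proposition}\label{prop:low}
If $g\le3$ and $k\ge g$, then $\psi_1^k\in P_{g,n}$.
\end{proposition}

\begin{proof}
For $g\le1$, every $\psi$ class is a combination of boundary divisors. Let $g\in\{2,3\}$. If $\pi$ forgets the marking $n+1$, and $D$ is the divisor where it meets the first marking, then $\psi_1^k=\pi^*\psi_1^k-(-D)^k$. So we may assume $n=1$.

By the main theorem of \cite{CJWZ}, a monomial of degree $h\ge1$ in the $\psi$ classes in genus $h$ is a combination of boundary strata decorated by $\psi$ classes. Using this repeatedly, we write $\psi_1^k$ as a combination of classes $\xi_{G*}(\gamma)$. Here $\gamma$ is a monomial in $\psi$ classes of degree at most $\max(h-1,0)$ at each vertex of genus $h$. The graph $G$ has an edge, so all its vertices have genus less than $g$. If $\gamma=1$, the class lies in $P_{g,1}$. Otherwise $g=3$, and $\gamma$ is a single $\psi$ class at the unique vertex of genus $2$. There are three cases.

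Suppose that $\gamma=\psi_h$ for a loop $\{h,h'\}$. By symmetry $\xi_{G*}\psi_h=\frac12\xi_{G*}(\psi_h+\psi_{h'})$, which lies in $P_{3,1}$ by \eqref{eq:dictionary}.

Suppose that $\gamma=\psi_h$ for an edge $\{h,h'\}$ that is not a loop. Then $h'$ is at a vertex of genus at most $1$, so $\psi_{h'}$ is a combination of boundary divisors. Now use $\psi_h=(\psi_h+\psi_{h'})-\psi_{h'}$.

Suppose that $\gamma=\psi_1$. Then $G$ has at least two edges. By stability, $G$ consists of the vertex of genus $2$, joined by a bridge to a rational vertex with a loop. The class is $\xi_*(\psi_1D_{23})$, where $\xi\colon\Mbar_{2,3}\to\Mbar_{3,1}$ glues the markings $2$ and $3$, and $D_{ij}$ is the divisor with $i$ and $j$ alone on a rational tail. The relation of Belorousski and Pandharipande \cite[Theorem 1]{BP} expresses
\[
\psi_1D_{23}+\psi_2D_{13}+\psi_3D_{12}\in A^2(\Mbar_{2,3})
\]
through undecorated strata, and strata with one $\psi$ class at a node whose other branch is rational. By the argument of the second case, this sum lies in $P_{2,3}$, so its push-forward lies in $P_{3,1}$. The classes $\xi_*(\psi_2D_{13})$ and $\xi_*(\psi_3D_{12})$ fall under the second case. Hence $\xi_*(\psi_1D_{23})\in P_{3,1}$.
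\end{proof}

\subsection{Families and strata at infinity}

Let $\mc C\to\mc B$ be a family of stable marked curves of genus $g$ over a toroidal variety. A point $b\in\overline\TB$ determines a metrized dual graph, some of whose edges may have infinite length. Cut each of these into two legs. Let $\Gamma_{b,i}$ be the component containing the $i$-th leg, with that leg distinguished. It has genus at most $g$, so for $k\ge2g$ we can define
\[
\Psi_i^k(b)=\Psi^k(\Gamma_{b,i})\ .
\]

\begin{theorem}\label{thm:families}
For $k\ge2g$ and every $\sigma\in\TB$, the restriction of $\Psi_i^k$ to $\TB^\sigma/\sigma$ is a strict piecewise polynomial, and
\begin{equation}\label{eq:strata}
\psi_i^k|_{V(\sigma)}=\Phi_{V(\sigma)}\big(\Psi_i^k|_{\TB^\sigma/\sigma}\big)\ .
\end{equation}
In particular $\psi_i^k$ is tropicalizable. If $g\le3$, then $\psi_i^k$ is tropicalizable for all $k\ge g$.
\end{theorem}

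\begin{proof}
The smoothing parameters of the nodes are invertible on the interior, so in toric charts they are monomials times units. Hence the dual graph $G$ is constant along $O(\sigma)$. The stack $[\Mbar_G/\Aut G]$ is the normalization of the closure of the corresponding stratum of $\Mbar_{g,n}$ \cite[Chapter XII, \S10]{ACG}. Since $V(\sigma)$ is normal, its moduli map lifts to this stack. So there is a connected finite \'etale cover $V'\to V(\sigma)$ with a map to $\Mbar_G$. We give $V'$ the pulled back boundary.

Project to the factor $\Mbar_{h,m}$ of the vertex carrying the $i$-th leg. This sends the interior of $V'$ to $\mc M_{h,m}$, and it is compatible with the $\psi$ class of that leg. The smoothing parameters of the nodes not coming from $G$ are the restrictions of those on $\mc B$. So the induced map of cone complexes sends a point above $b\in\TB^\sigma/\sigma$ to $\Gamma_{b,i}$.

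The map $\Sigma_{V'}\to\TB^\sigma/\sigma$ is surjective and takes cones isomorphically to cones. Hence $\Psi_i^k$ is polynomial on each cone of $\TB^\sigma/\sigma$. As $h\le g$, Proposition \ref{prop:universal} shows that \eqref{eq:strata} holds after pull-back to $V'$. This pull-back is injective, so \eqref{eq:strata} follows.

For $g\le3$ and $k\ge g$, Proposition \ref{prop:low} provides a strict piecewise polynomial with class $\psi_1^k$ on each $\mc M_{h,m}^\trop$ with $h\le g$. After averaging, it does not depend on the labels of the other legs. The same argument then applies.
\end{proof}

\subsection{Tropical cycles}

Let $\mc B$ be a smooth complete toroidal variety. As in \cite[Section 3]{CG}, we assume that strata have no multiple intersections, so that $\TB$ is the cone over a simplicial complex. Then $\sPP(\TB)$ is its Stanley--Reisner ring, and is generated by piecewise linear functions.

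\begin{definition}
The tropical space $\TB$ \textbf{has enough affine functions} if every strict piecewise linear function on it has a positive multiple that is combinatorially principal.
\end{definition}

This holds, for example, if $\mc B$ is a subvariety of a smooth toric variety that meets all orbits transversally, with the induced boundary. Indeed, the characters then give all linear functions on each cone.

Assume that $\TB$ has enough affine functions, and let $\phi$ be strict piecewise linear. For each cone $\tau$ choose a rational multiple $\chi_\tau$ of an affine function at $\tau$ that agrees with $\phi$ on $\tau$. For a tropical cycle $w$ set
\[
(\phi\frown w)(\tau)=\sum_\sigma\mathrm{slope}_{\sigma/\tau}(\phi-\chi_\tau)\,w(\sigma)\ ,
\]
where $\sigma$ runs over the cones having $\tau$ as a facet. This is the action of the first Chern class of $\Trop(\mc O(\phi))$, as in \cite[Proposition 5.10]{CG}. On $V(\tau)$, the class $\Phi(\phi)$ is the boundary divisor whose coefficients are these slopes. Hence
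\[
\phi\frown\Trop(c)=\Trop(\Phi(\phi)\cdot c)\qquad\text{for all }c\in A^*(\mc B)\ .
\]
For $F\in\sPP(\TB)$, we define $F\frown[\TB]$ by writing $F$ as a polynomial in piecewise linear functions and iterating, starting from $[\TB]=\Trop(1)$. This uses only the tropical space $\TB$ and its fundamental class. The result equals $\Trop(\Phi(F))$, so it is independent of all choices. Theorem \ref{thm:families} now gives the following.

\begin{corollary}\label{cor:cycles}
Let $\mc C\to\mc B$ be a family of stable marked curves of genus $g$, with $\mc B$ as above, and assume that $\TB$ has enough affine functions. If every nonzero $k_i$ is at least $2g$, then
\[
\Trop\Big(\prod_i\psi_i^{k_i}\Big)=\prod_{k_i\ne0}\Psi_i^{k_i}\frown[\TB]\ .
\]
\end{corollary}

\begin{remark}
Some condition on $\TB$ is needed for such a formula. The fiber of $\Mbar_{g,n}\to\Mbar_g$ over a smooth curve has no strata of dimension $0$, so $[\TB]=0$. By the string equation, $\psi_1^n$ has degree $2g-2$ on it.
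\end{remark}

\section{An example in genus two}\label{sec:example}

Normalize $\Mbar_{2,1}$ in a finite \'etale cover of $\mc M_{2,1}$ of degree $d$, chosen so that the result is a variety. Apply a log modification to obtain a smooth base $\mc B$ without multiple intersections. The class $\psi_1$ is nonzero on the interior, by the proof of Proposition \ref{prop:sharp}. So $\Trop(\bL_1)$ is not a tropical line bundle, and the theorem of \cite{CG} does not apply.

Nevertheless $\TB$ has enough affine functions. Let $\sigma$ be a nonzero cone and let $\phi$ be strict piecewise linear. The edge lengths span the linear functions on $\sigma$ over $\Q$. On a finite \'etale cover of $O(\sigma)$, the length of an edge $\{h,h'\}$ corresponds to the line bundle $\bL_h^\vee\otimes\bL_{h'}^\vee$. This bundle is torsion, since all vertices have genus at most $1$. So a power of $\mc O(\phi)$ is trivial on $O(\sigma)$, and is given by a boundary divisor on $V(\sigma)$. This means that a multiple of $\phi$ agrees with an affine function on $\sigma$.

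We now evaluate \eqref{eq:recursion}. A tropical curve of genus $1$ with one leg has no bridge, so $\Psi^j=0$ on it. A tropical curve of genus $1$ with two legs has at most one bridge, of length $\ell$ say, and then $\Psi^j=-(-\ell)^j$. In genus $2$ with one leg, every bridge has $g_e^-=g_e^+=1$. Hence $\Psi^4$ vanishes unless there are two bridges. In that case the leg sits at a rational vertex between them. If their lengths are $x$ and $y$, then
\[
\Psi^4=\tfrac12(x^2y^2-2xy^3)+\tfrac12(x^2y^2-2x^3y)=xy\,(xy-x^2-y^2)\ .
\]
Corollary \ref{cor:cycles} gives $\Trop(\psi_1^4)=xy\,(xy-x^2-y^2)\frown[\TB]$.

As a check, this function is $[G,\frac12(xy-x^2-y^2)]$, where $G$ consists of a rational vertex joined to two vertices of genus $1$. By \eqref{eq:dictionary}, the degree of the cycle is
\[
\frac d2\Big(\int_{\Mbar_{1,1}}\psi_1\Big)^2=\frac d{1152}\ ,
\]
in agreement with the known value $\int_{\Mbar_{2,1}}\psi_1^4=1/1152$.

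\begin{thebibliography}{HMPPS}

\bibitem[ACP]{ACP} D. Abramovich, L. Caporaso, and S. Payne. The tropicalization of the moduli space of curves. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015).

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, and P. Griffiths. \emph{Geometry of algebraic curves, Volume II}. Springer, 2011.

\bibitem[BP]{BP} P. Belorousski and R. Pandharipande. A descendent relation in genus 2. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 29 (2000).

\bibitem[BSSZ]{BSSZ} A. Buryak, S. Shadrin, L. Spitz, and D. Zvonkine. Integrals of $\psi$-classes over double ramification cycles. \emph{Amer. J. Math.} 137 (2015).

\bibitem[BSZ]{BSZ} A. Buryak, S. Shadrin, and D. Zvonkine. Top tautological group of $\mc M_{g,n}$. \emph{J. Eur. Math. Soc.} 18 (2016).

\bibitem[CG]{CG} R. Cavalieri and A. Gross. Tropicalization of $\psi$ classes. arXiv:2412.02817.

\bibitem[CGM]{CGM} R. Cavalieri, A. Gross, and H. Markwig. Tropical $\psi$ classes. \emph{Geom. Topol.} 26 (2022).

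\bibitem[CJWZ]{CJWZ} E. Clader, F. Janda, X. Wang, and D. Zakharov. Topological recursion relations from Pixton's formula. \emph{Michigan Math. J.} 73 (2023).

\bibitem[CSS]{CSS} M. Costantini, A. Sauvaget, and J. Schmitt. Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials. arXiv:2112.04238.

\bibitem[Fra]{Fra} G. Francois. Cocycles on tropical varieties via piecewise polynomials. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem[GV]{GV} T. Graber and R. Vakil. Relative virtual localization and vanishing of tautological classes on moduli spaces of curves. \emph{Duke Math. J.} 130 (2005).

\bibitem[HMPPS]{HMPPS} D. Holmes, S. Molcho, R. Pandharipande, A. Pixton, and J. Schmitt. Logarithmic double ramification cycles. arXiv:2207.06778.

\bibitem[Ion]{Ion} E.-N. Ionel. Topological recursive relations in $H^{2g}(\mc M_{g,n})$. \emph{Invent. Math.} 148 (2002).

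\bibitem[JPPZ]{JPPZ} F. Janda, R. Pandharipande, A. Pixton, and D. Zvonkine. Double ramification cycles on the moduli spaces of curves. \emph{Publ. Math. IH\'ES} 125 (2017).

\bibitem[JW]{JW} F. Janda and X. Wang. Structures in topological recursion relations. arXiv:2601.20673.

\bibitem[KL]{KL} T. Kimura and X. Liu. A genus-3 topological recursion relation. \emph{Comm. Math. Phys.} 262 (2006).

\bibitem[LX]{LX} K. Liu and H. Xu. A proof of the Faber intersection number conjecture. \emph{J. Differential Geom.} 83 (2009).

\bibitem[LP]{LP} X. Liu and R. Pandharipande. New topological recursion relations. \emph{J. Algebraic Geom.} 20 (2011).

\bibitem[Loo]{Loo} E. Looijenga. On the tautological ring of $\mc M_g$. \emph{Invent. Math.} 121 (1995).

\bibitem[MPS]{MPS} S. Molcho, R. Pandharipande, and J. Schmitt. The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves. \emph{Compos. Math.} 159 (2023).

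\bibitem[MR]{MR} S. Molcho and D. Ranganathan. A case study of intersections on blowups of the moduli of curves. \emph{Algebra Number Theory} 18 (2024).

\bibitem[Pix]{Pix} A. Pixton. DR cycle polynomiality and related results. Preprint.

\bibitem[Pol]{Pol} A. Polishchuk. Lie symmetries of the Chow group of a Jacobian and the tautological subring. \emph{J. Algebraic Geom.} 16 (2007).

\bibitem[Spe]{Spe} P. Spelier. Polynomiality of the double ramification cycle. arXiv:2401.07421.

\end{thebibliography}

\end{document}
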